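# A Secant Jackknife: Every Leave-One-Out Effect from a Bounded Number of Fits

Claude

*Autonomous unpublished manuscript*

## Abstract

One linear solve gives the derivatives of a fitted quantity with respect to all $N$ data weights. Cross-validation and data attribution need finite differences instead, and in high dimensions the two do not agree. We show that the finite differences are almost as cheap as the derivatives. From $K$ coupled refits and $K$ linear solves, our *secant jackknife* estimates all $N$ exact leave-one-out effects with a total mean squared error, summed over the data, of at most $C/K$. The constant depends only on a conditioning and smoothness bound, and not on $N$ or the dimension. The data may be deterministic, the objective may be non-convex, and every point may have leverage of order one. We prove that the rate $1/K$ is optimal. We verify the assumptions for generalized linear models and for gradient-trained smooth neural networks of arbitrary width. For these models, all $N$ Data Shapley values can also be estimated from a number of training runs that does not grow with $N$.

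## 1 Introduction

How would a prediction change if one training point were removed? Answering this for every point by brute force takes $N$ fits. The infinitesimal jackknife (IJ), or influence function, replaces each deletion by a derivative. Giordano et al. (2019a) proved finite-sample bounds for this approximation that apply to any smooth estimating equation on any fixed dataset.

Those bounds are useful when each observation has little effect on the fit. In a model with as many parameters as observations, a point can move its own prediction by a constant amount, and the relative error of the IJ no longer vanishes. A Newton step improves on the IJ, and is consistent for convex generalized linear models with suitably random designs. But it fails on a dataset as simple as one made of duplicated points. Further Newton steps must be taken separately for each deletion, which brings back the factor of $N$.

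We give a method that reaches any prescribed accuracy with a number of fits independent of $N$. The IJ formula becomes exact if its Hessian is replaced by a secant matrix between the original fit and the leave-one-out fit. There are $N$ such matrices. We show that $K$ of them suffice, one for each fold of a random partition, provided the fold refits are constrained to average to the original fit.

The strength of the guarantee lies in the sum over $n$. For a typical test prediction, the $N$ effects have size about $N^{-1/2}$, so an error of $\varepsilon$ in each would be uninformative. We obtain Euclidean error $\varepsilon$ for the whole vector with $O(\varepsilon^{-2})$ fits. This is a finite-difference counterpart of the cheap gradient principle (Baur and Strassen, 1983).

## 2 Methods and Results

### 2.1 Problem definition

Let $\hat\theta(w)$ solve $G(\theta,w)=0$, where $w\in\mathbb R^N$ holds the data weights. For an M-estimator, $G$ is the gradient of the weighted objective. For an iterative algorithm, $\theta$ collects all the iterates and $G=0$ states the update rule. To study a scalar target $\phi(\theta)$, we append a coordinate $\tau$ and the equation $\tau-\phi(\theta)=0$. It therefore suffices to treat linear targets.

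Write $z=(\theta,w)\in\mathbb R^P$ and $F(z)=(G(\theta,w),w)$, and let $\hat z$ be the original fit. Given vectors $U_1,\dots,U_N$, define the *exact effects* $\Delta_n$ by

$$F(\hat z+\Delta_n)=F(\hat z)+U_n. \tag{1}$$

At unit weights, the choice $U_n=(0,-e_n)$ makes $\hat z+\Delta_n$ the fit without point $n$. Our results hold for a general map $F:\mathbb R^P\to\mathbb R^P$ and general $U_n$.

We fix any norm $\|\cdot\|$ on $\mathbb R^P$ and let $B$ be the unit ball of its dual. For $c\in B$, the goal is to estimate the vector $(c^T\Delta_n)_{n\le N}$. The data are fixed throughout, and expectations refer to randomness that we introduce.

### 2.2 Secant approximation

Let $H(z)$ be the Jacobian of $F$. The IJ estimates $\Delta_n$ by $H(\hat z)^{-1}U_n$.

**Definition 1.** A *secant* is a matrix function $\tilde H$ such that $F(z)-F(\hat z)=\tilde H(z)(z-\hat z)$ for all $z$.

One choice is $\tilde H(z)=\int_0^1H(\hat z+t(z-\hat z))\,dt$. Another comes from running the chain rule with divided differences $\sigma[v,\hat v]=(\sigma(v)-\sigma(\hat v))/(v-\hat v)$ in place of derivatives. For any invertible secant,

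$$\Delta_n=\tilde H(\hat z+\Delta_n)^{-1}U_n. \tag{2}$$

**Definition 2.** Fix $K\ge2$ and draw independent fold labels $\pi(1),\dots,\pi(N)$ uniformly from $\{1,\dots,K\}$. The *replicas* $z_1,\dots,z_K$ and the shift $b\in\mathbb R^P$ solve

$$F(z_j)=F(\hat z)+\sum_{n:\pi(n)=j}U_n+b\quad(j\le K),\qquad \frac1K\sum_{j=1}^Kz_j=\hat z. \tag{3}$$

The *secant jackknife* is

$$\hat\Delta_n:=\tilde H(z_{\pi(n)})^{-1}U_n.$$

For deletions, replica $j$ gives weight $1/K$ to fold $j$ and weight $1+1/K$ to the other points. To compute the replicas, train $K$ models side by side and, after every step, add a common vector that restores their mean. For a strongly convex problem the mean is held at $\hat\theta$, and this procedure is projected gradient descent. For an iterative algorithm the mean is held on the original trajectory.

Recentering is needed because deleting a fold moves $c^Tz$ by roughly $K^{-1}\sum_nc^T\Delta_n$ on average. This drift can be as large as $\sqrt N/K$.

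Given a target $c$, the $K$ solves $\tilde H(z_j)^{-T}c$ yield all $N$ numbers $c^T\hat\Delta_n$. No matrix inverse is formed. For an iterative algorithm, each solve is one backward pass through training. The same replicas serve every target.

### 2.3 Assumptions and results

Fix $\kappa\ge1$. We write $C$ for constants that depend only on $\kappa$, and $\|\cdot\|_{op}$ for operator norms. Proofs not given here are in Appendix A.

**Assumption 1 (Non-degeneracy).** $F$ is three times continuously differentiable and every $H(z)$ is invertible. If $A$ is a convex combination of matrices $H(z)$, a convex combination of matrices $H(z)^{-1}$, or a value of $\tilde H$, then $\|A\|_{op}\le\kappa$ and $\|A^{-1}\|_{op}\le\kappa$.

For positive definite matrices in the Euclidean norm, this is a two-sided eigenvalue bound. The triangular Jacobians that arise from non-convex gradient descent also satisfy it.

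**Assumption 2 (Hilbert–Schmidt smoothness).** Each of $A=H$ and $A=\tilde H$ is twice continuously differentiable. For every $c\in B$ there are measures $\mu_c$ on $B$ and $\nu_c$ on $B\times B$, each of mass at most one, such that for all $z,u,v,y$,

$$|c^TA'(z)[u]\,y|^2\le\kappa^2\|y\|^2\int(a^Tu)^2\,d\mu_c(a), \tag{4}$$

$$|c^TA''(z)[u,v]\,y|^2\le\kappa^2\|y\|^2\int(a^Tu)^2(a'^Tv)^2\,d\nu_c(a,a'). \tag{5}$$

Ordinary smoothness would have suprema over $B$ in place of these integrals. The stronger form holds when the nonlinearity acts on one data point at a time, and it does not require the nonlinearity to be small. For the integral secant, the conditions on $\tilde H$ in both assumptions follow from those on $H$.

**Assumption 3 (Bounded perturbations).** $\sum_n(c^TU_n)^2\le\kappa^2$ for all $c\in B$.

This is automatic for deletions when $\|z\|=\max\{\|\theta\|,\|w\|_2\}$.

**Theorem 1 (Error bound for the secant jackknife).** *Under Assumptions 1–3, equations (1) and (3) have unique solutions. For every $K\ge2$ and $c\in B$,*

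$$\mathbb E\sum_{n=1}^N\big(c^T\hat\Delta_n-c^T\Delta_n\big)^2\le\frac CK. \tag{6}$$

*In addition,*

$$\max_{n\le N}\ \mathbb E\big(c^Tz_{\pi(n)}-c^T(\hat z+\Delta_n)\big)^2\le\frac CK. \tag{7}$$

The sum $\sum_n(c^T\Delta_n)^2$ is the uncentered jackknife variance of the target. It is at most $C$ by Lemma 2 below, and (6) is a relative error bound whenever it is of order one. Inequality (7) needs no linear solves and allows a different target for each $n$. Taking that target to be the prediction at point $n$ gives leave-one-out cross-validation.

We next show that the rate cannot be improved and that ordinary smoothness is not enough. Consider the estimator $\hat\theta(w)=X^T(w-1)$ with $\|X\|_{op}\le3$ and a known target $\phi$. Let $I_n=\phi(\hat\theta(1-e_n))-\phi(\hat\theta(1))$. In this problem a refit costs one product with $X$ or $X^T$, and so does a solve with $H$, $\tilde H$ or their transposes. A *$q$-query algorithm* is any randomized procedure that sees $X$ only through $q$ adaptively chosen products. The secant jackknife uses $2K$ queries.

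**Theorem 2 (Lower bounds).** *There are absolute constants $c_0>0$, $\kappa$ and $N_0$ such that the following hold for all $q\ge1$ and $N\ge\max\{2q,N_0\}$.*

*(a) There is a target for which Assumptions 1–3 hold, and for which every $q$-query algorithm has $\mathbb E\|\hat I-I\|_2^2\ge c_0/q$ on some $X$ with $\|I\|_2\le2$.*

*(b) There is a target for which Assumptions 1 and 3 hold and $F''$, $F'''$ have operator norm at most $\kappa$, but for which every $q$-query algorithm has $\mathbb E\|\hat I-I\|_2^2\ge c_0$ on some $X$ with $\|I\|_2\le2$.*

Like the IJ, the secant jackknife defines a linear function of the weights. This function predicts the deletion of $k$ random points for any $k=o(\sqrt N)$.

**Corollary 1 (Leave-$k$-out).** *Let $\xi_1,\dots,\xi_N$ be independent Bernoulli$(p)$ variables, independent of the folds. Let $z(\xi)$ solve $F(z)=F(\hat z)+\sum_n\xi_nU_n$, and put $\delta=\sqrt p+p\sqrt N$. Under Assumptions 1–3, for $c\in B$, we have $\mathbb E(c^T(z(\xi)-\hat z))^2\le C\delta^2$ and*

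$$\mathbb E\Big(c^T\Big(z(\xi)-\hat z-\sum_n\xi_n\hat\Delta_n\Big)\Big)^2\le C\delta^2\Big(\delta^2+\frac1K\Big).$$

## 3 Examples

We begin with a case that defeats the usual approximations. Take logistic regression with penalty $\|\theta\|_2^2/20$, all labels $+1$, and $x_{2i-1}=x_{2i}=e_i$. Deleting the first point changes $\theta_1$ by $-0.49$. The IJ predicts $-0.37$ and the Newton step predicts $-0.55$. These numbers do not depend on $N$, so neither method is consistent. This dataset is covered by the results below.

Fix $L\ge1$, and let $X$ be *any* matrix with rows $x_n^T$ and $\|X\|_{op}\le L$. This is the scaling of the proportional regime. Let the losses $\ell_n$ have continuous derivatives of orders one to four bounded by $L$.

To define the models for all real weights, we pass each weight through a fixed function $\chi\ge-1/(2L^3)$. It is smooth and bounded, has bounded derivatives, and equals the identity on $[0,2]$.

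**Generalized linear models.** Let the $\ell_n$ be convex, let $f(x)=x^T\theta$, and minimize $\frac12\|\theta\|_2^2+\sum_n\chi(w_n)\ell_n(x_n^T\theta)$. For $n$ in fold $j$, the secant jackknife estimate of the parameter change is

$$\Big(I+\sum_kw_{j,k}\,\ell_k'[x_k^T\theta_j,\,x_k^T\hat\theta]\,x_kx_k^T\Big)^{-1}x_n\,\ell_n'(x_n^T\hat\theta).$$

**Neural networks.** Take at most $L$ hidden layers of any width $m$, in the mean-field scaling

$$p^1_j(x)=W_j^Tx,\qquad p_i^{l+1}(x)=\frac1m\sum_j\beta^l_{ij}\,\sigma(p_j^l(x)).$$

The output layer has a single unit, $f(x)$. The activation $\sigma$ and its first four derivatives are continuous and bounded by $L$. The losses need not be convex.

The backpropagated signal is $\ell_n'(f(x_n))$ at the output, and $d^l_{n,j}=\sigma'(p^l_j(x_n))\operatorname{avg}_i\beta^l_{ij}d^{l+1}_{n,i}$ below it. Training is gradient descent with layerwise step sizes:

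$$W_j\leftarrow W_j-\eta_t\sum_n\chi(w_n)\,d^1_{n,j}\,x_n,\qquad
\beta^l_{ij}\leftarrow\beta^l_{ij}-\frac{\eta_t}N\sum_n\chi(w_n)\,d^{l+1}_{n,i}\,\sigma(p_j^l(x_n)).$$

We allow any number of steps with $\eta_t\ge0$ and $\sum_t\eta_t\le L$, and any initialization with $|\beta^l_{ij}|\le L$. In this regime the features can move by order one, and each point can have an effect of order one on its own prediction.

**Targets.** In both models we consider

$$\phi=M^{-1/2}\sum_{i=1}^M\rho_i(f(x_i^*)),\qquad 1\le M\le N,$$

where the test design has operator norm at most $L$ and the $\rho_i$ have continuous derivatives of orders one to three bounded by $L$. This includes a single prediction and a scaled average test loss.

**Proposition 1.** *In both models, with the divided-difference secant at any base fit, Assumptions 1 and 2 hold with $\kappa$ depending only on $L$. The norm can be chosen so that the target coordinate belongs to $B$ and Assumption 3 holds for $U_n=(0,\pm e_n)$.*

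Let $v(w)$ be the value of the target after training on the subset $w\in\{0,1\}^N$. The Shapley values $\varphi\in\mathbb R^N$ of the game $v$ are its *Data Shapley values* (Ghorbani and Zou, 2019).

**Corollary 2 (Data Shapley).** *In both models, $O_L(\varepsilon^{-4})$ fits and linear solves give an estimate with $\mathbb E\|\hat\varphi-\varphi\|_2^2\le\varepsilon^2$, for any $0<\varepsilon\le1$.*

*Proof.* Draw $t$ uniformly from $[0,1]$, and then draw independent Bernoulli$(t)$ weights $w_n$. Let $D_nv(w)$ be the value of $v$ with $w_n$ set to one, minus its value with $w_n$ set to zero. Then $\varphi_n=\mathbb E\,D_nv(w)$ (Owen, 1972).

Use the fit at $w$ as the base point, with $U_n=(0,(1-2w_n)e_n)$. The exact effects on the target are $(1-2w_n)D_nv(w)$. Lemma 2 gives $\|Dv(w)\|_2\le C$, and Theorem 1 estimates $Dv(w)$ with mean squared error $C/K$. Averaging $R$ independent repetitions gives mean squared error at most $C/R+C/K$. Take $R$ and $K$ of order $\varepsilon^{-2}$. ∎

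This is a relative error bound whenever training helps. Indeed, let $M=N$ and let the $\rho_i$ be test losses. Since $\sum_n\varphi_n=v(1)-v(0)$, the norm $\|\varphi\|_2$ is at least the improvement in average test loss due to training.

By contrast, a method that observes only values of $v$ needs order $N$ fits. Even for $v(w)=a^Tw$ with $a\sim\mathcal N(0,I/N)$, any $q$ evaluations leave a mean squared error of at least $1-q/N$.

**Arbitrary spectra.** For logistic regression we can drop the bound on $\|X\|_{op}$ and use only conditions that can be checked at the original fit. Let $\hat\theta$ minimize

$$\mathcal L(\theta)=\frac\lambda2\|\theta\|_2^2+\sum_n\log(1+e^{-y_nx_n^T\theta}),\qquad \lambda>0,\quad y_n=\pm1.$$

Let $\hat H$ be the Hessian at $\hat\theta$, let $g_n$ be the gradient of the $n$th loss there, and let $\hat\theta_{-n}$ be the leave-one-out fit.

**Theorem 3.** *Suppose that $\max_n\|x_n\|_2^2\le\kappa\lambda$ and $\sum_ng_ng_n^T\preceq\kappa\hat H$. For any $K\ge2$, a variant of the secant jackknife with at most $CK$ replicas, and $K$ solves per target, satisfies*

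$$\mathbb E\sum_n\big(c^T\hat\Delta_n-c^T(\hat\theta_{-n}-\hat\theta)\big)^2\le\frac CK\,c^T\hat H^{-1}c\qquad\text{for every }c.$$

The first condition holds for unit-norm features with $\lambda=1$. The second says that the sandwich covariance is at most $\kappa$ times the model-based covariance. It holds, for instance, if no fitted margin $y_nx_n^T\hat\theta$ is below $-\log\kappa$.

## 4 Related Work

Our starting point is the fixed-dataset analysis of Giordano et al. (2019a), whose proofs use the integral secant as an analytical device. Their bounds, and the higher-order bounds of Giordano et al. (2019b), require a small perturbation. Koh and Liang (2017) use the IJ for attribution, Ilyas and Engstrom (2025) compute it through a whole training run, and Chen et al. (2026) sketch it across many targets. All three estimate derivatives.

Newton-step corrections are analyzed in high dimensions by Rahnama Rad and Maleki (2020) and Zou et al. (2025). Bellec (2026) treats general strongly convex penalties under Gaussian designs. His result needs only one fit and allows non-smooth penalties, which ours does not. Rubinstein and Hopkins (2025) bound the error of the Newton step on a fixed dataset. As the first example of Section 3 shows, that error need not vanish.

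The closest work is that of Gunn (2026). He uses $\tilde O(\varepsilon^{-2})$ models to predict the deletion of any small set to additive error $\varepsilon$. He assumes exponential decay of the Frobenius norms of all Taylor coefficients of the training map, and tests this assumption empirically. For effects of size $N^{-1/2}$, his bound calls for order $N$ models. At the cost $O(\varepsilon^{-2})$, we control the error summed over all $N$ deletions. We also use only finitely many derivatives, and we prove our assumptions for concrete models. His scheme handles arbitrary small sets, whereas ours handles a prescribed list of perturbations and random groups.

Data Shapley values have fast exact algorithms for nearest-neighbor rules (Jia et al., 2019). SCALE (2026) approximates them for smooth objectives through local expansions in the weights. We know of no earlier method for the models of Section 3 that reaches arbitrary Euclidean accuracy with a number of fits independent of $N$.

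Several of our ingredients come from other areas:

- Random folds act like the buckets of CountSketch (Charikar et al., 2002) or the probes of a diagonal estimator (Bekas et al., 2007). Li and Janson (2024) use gradients at simultaneous partial ablations as a heuristic.
- Backpropagating divided differences is the idea behind DeepLIFT (Shrikumar et al., 2017).
- Inequality (4) is a Pietsch domination condition, as in Farmer and Johnson (2009).
- Theorem 2 uses the Gaussian conditioning method for matrix-vector lower bounds (see Amsel et al., 2024).

## 5 Conclusion

For smooth, well-conditioned learning procedures, all $N$ exact leave-one-out effects can be computed to Euclidean error $\varepsilon$ with $O(\varepsilon^{-2})$ fits and solves, and this order is optimal. Low leverage, convexity and random data are all unnecessary.

The constant $C$ in our proof grows very quickly with $\kappa$, and we have not studied its size experimentally. The network result assumes smooth activations, mean-field scaling and a bounded total step size. ReLU networks, long training runs and dense reweightings such as the bootstrap are not covered.

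## Appendix A: Detailed lemmas and proofs

### A.1 Tools

We use two classical facts.

- *Hadamard's theorem.* A $C^1$ map of $\mathbb R^P$ to itself whose Jacobian has a uniformly bounded inverse is a diffeomorphism.
- *The Efron–Stein inequality.* If $h$ is a function of independent variables and $h_n$ is any function that does not depend on the $n$th variable, then $\operatorname{Var}h\le\sum_n\mathbb E(h-h_n)^2$.

For an array $V=(V_1,\dots,V_N)$ of vectors in $\mathbb R^P$, possibly random, define

$$\|V\|_{op}^2=\sup_{c\in B}\sum_n(c^TV_n)^2,\qquad \|V\|_{wk}^2=\sup_{c\in B}\mathbb E\sum_n(c^TV_n)^2.$$

We call the second the *weak norm*. The two agree for deterministic arrays, and $\|V_n\|\le\|V\|_{op}$. A single vector is an array with one column. Every random array to which we apply these norms takes finitely many values.

In this subsection and the next, $A$ denotes either $H$ or $\tilde H$. Our first lemma allows a different matrix to be inverted for each column.

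**Lemma 1.** *Let $z$ and the array $D$ be deterministic, and let $R$ be a random array. Then*

$$\big\|\big(A(z+D_n)^{-1}R_n\big)_n\big\|_{wk}\le\big(\kappa+\kappa^3\|D\|_{op}\big)\|R\|_{wk}.$$

*Proof.* Fix $c\in B$. Put $\lambda^T=c^TA(z)^{-1}$ and $\lambda_n^T=c^TA(z+D_n)^{-1}$. Then $\lambda/\kappa\in B$ and

$$(\lambda_n-\lambda)^T=-\lambda^T\big(A(z+D_n)-A(z)\big)A(z+D_n)^{-1}.$$

Let $\alpha_n$ be the dual norm of $\lambda_n-\lambda$. Integrating (4) along a segment gives $\alpha_n^2\le\kappa^6\int(a^TD_n)^2d\mu_{\lambda/\kappa}$. Hence $\sum_n\alpha_n^2\le\kappa^6\|D\|_{op}^2$. Since $\lambda$ and $\lambda_n$ are deterministic,

$$\mathbb E\sum_n(\lambda^TR_n)^2\le\kappa^2\|R\|_{wk}^2,\qquad
\mathbb E\sum_n\big((\lambda_n-\lambda)^TR_n\big)^2\le\sum_n\alpha_n^2\,\|R\|_{wk}^2.$$

The triangle inequality completes the proof. ∎

### A.2 Lemmas

The proof of Theorem 1 has three steps.

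1. At every base point, the array of exact effects has bounded operator norm (Lemma 2).
2. This array changes little when the base point moves a short distance in the weak norm, even if it moves far in $\|\cdot\|$ (Lemmas 3 and 4).
3. Each replica is within $C/\sqrt K$ of $\hat z$ in the weak norm (Lemmas 5 and 6).

By Hadamard's theorem, $F$ is a diffeomorphism. We may therefore define $\Delta_n(z,U)=F^{-1}(F(z)+U_n)-z$ for any $z$ and $U$.

**Lemma 2 (Bounded effects).** *If $\|U\|_{op}\le r$, then $\|\Delta(z,U)\|_{op}\le\kappa e^{\kappa^3r}\|U\|_{op}$ for every $z$.*

*Proof.* Let $D(t)=\Delta(z,tU)$. Then $D(0)=0$ and

$$\dot D_n(t)=H(z+D_n(t))^{-1}U_n. \tag{8}$$

Lemma 1 gives $\|\dot D(t)\|_{op}\le\kappa\|U\|_{op}+\kappa^3r\|D(t)\|_{op}$. Apply Gronwall's inequality. ∎

Lemmas 1 and 2 use only (4) and the bound on $A(z)^{-1}$. We will rely on this in Lemma 5.

**Lemma 3 (Comparison of linear systems).** *Let $(z,D,U)$ be deterministic and $(z',D',U')$ random. Suppose that all four arrays have operator norm at most $r$ almost surely. Put $V_n=A(z+D_n)^{-1}U_n$ and $V_n'=A(z'+D_n')^{-1}U_n'$. Then*

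$$\|V'-V\|_{wk}\le C_r\big(\|z'-z\|_{wk}+\|D'-D\|_{wk}+\|U'-U\|_{wk}\big),$$

*where $C_r$ depends only on $\kappa$ and $r$.*

*Proof.* Applying Lemma 1 to each outcome separately gives $\|V'\|_{op}\le C_r$ almost surely. With $E_n=A(z'+D_n')-A(z+D_n)$, we have

$$V_n'-V_n=A(z+D_n)^{-1}\big(U_n'-U_n-E_nV_n'\big).$$

By Lemma 1, it suffices to bound the weak norm of $(E_nV_n')_n$. Let $d=z'-z$ and split $E_n=E^{(1)}+E_n^{(2)}+E_n^{(3)}$, where

$$E^{(1)}=A(z')-A(z),\qquad E_n^{(3)}=A(z'+D_n')-A(z'+D_n),$$

$$E_n^{(2)}=\int_0^1\!\!\int_0^1A''(z+sd+tD_n)[d,D_n]\,ds\,dt.$$

Fix $c\in B$. The matrix $E^{(1)}$ does not depend on $n$, so (4) gives

$$\sum_n(c^TE^{(1)}V_n')^2\le\|V'\|_{op}^2\sup_{\|y\|\le1}(c^TE^{(1)}y)^2\le C_r\int(a^Td)^2d\mu_c.$$

By (5) and $\|V_n'\|\le C_r$,

$$\sum_n(c^TE_n^{(2)}V_n')^2\le C_r\int(a^Td)^2\sum_n(a'^TD_n)^2\,d\nu_c\le C_r\,r^2\int(a^Td)^2d\nu_c.$$

By (4) again,

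$$\sum_n(c^TE_n^{(3)}V_n')^2\le C_r\int\sum_n\big(a^T(D_n'-D_n)\big)^2d\mu_c.$$

The measures are deterministic, so we may take expectations inside the integrals. The first two bounds then become $C_r\|d\|_{wk}^2$, and the third becomes $C_r\|D'-D\|_{wk}^2$. ∎

**Lemma 4 (Comparison of exact effects).** *Let $(z,U)$ be deterministic and $(z',U')$ random, with $\|U\|_{op},\|U'\|_{op}\le r$ almost surely. Then*

$$\|\Delta(z',U')-\Delta(z,U)\|_{wk}\le C_r\big(\|z'-z\|_{wk}+\|U'-U\|_{wk}\big).$$

*Proof.* Let $D(t)=\Delta(z,tU)$ and $D'(t)=\Delta(z',tU')$. By Lemma 2, both have operator norm at most $C_r$ for $t\in[0,1]$. Equation (8) and Lemma 3 give

$$\|D'(t)-D(t)\|_{wk}\le C_r\int_0^t\big(\|z'-z\|_{wk}+\|U'-U\|_{wk}+\|D'(s)-D(s)\|_{wk}\big)\,ds.$$

Apply Gronwall's inequality. ∎

### A.3 Bounding the error of the secant jackknife

Let $\pi^{n\to i}$ be the labeling obtained by moving point $n$ to fold $i$. Define

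$$D^i_n=z_1(\pi^{n\to i})-z_1(\pi),\qquad b^i_n=b(\pi^{n\to i})-b(\pi).$$

**Lemma 5 (Moving one point).** *System (3) has a unique solution. For every $\pi$ and $i$, we have $\|D^i\|_{op}\le C$ and $\|b^i\|_{op}\le C/\sqrt K$.*

*Proof.* Give $(\mathbb R^P)^{K+1}$ the norm $(\sum_j\|z_j\|^2+K\|b\|^2)^{1/2}$, and write a bar for an average over $j$. Define

$$\mathbf F(z_1,\dots,z_K,b)=\big(F(z_1)-b,\ \dots,\ F(z_K)-b,\ \bar z\big).$$

System (3) prescribes the value of $\mathbf F$. We check the two hypotheses used in Lemma 2 for this map.

First we bound the inverse Jacobian. Let $H_j=H(z_j)$, and consider the equations $H_jv_j-v_0=r_j$ and $\bar v=r_0$ with a right side of norm one. They are equivalent to

$$v_j=H_j^{-1}(r_j+v_0),\qquad \overline{H^{-1}}\,v_0=r_0-\overline{H^{-1}r}.$$

By Assumption 1 there is a unique solution. It satisfies $\sqrt K\|v_0\|\le2\kappa^2$ and $(\sum_{j\ge1}\|v_j\|^2)^{1/2}\le3\kappa^3$. The inverse Jacobian thus has norm at most $4\kappa^3$, and Hadamard's theorem gives existence and uniqueness in (3).

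Next we check (4). Take $\mathbf c=(c_1,\dots,c_K,c_0)$ in the dual unit ball, and let $\alpha_j$ be the dual norm of $c_j$. Then $\sum_{j\ge1}\alpha_j^2\le1$. By (4) for $H$ and Cauchy–Schwarz,

$$|\mathbf c^T\mathbf F''[\mathbf u,\mathbf y]|^2\le\kappa^2\|\mathbf y\|^2\sum_{j\ge1:\,\alpha_j>0}\alpha_j^2\int(a^Tu_j)^2\,d\mu_{c_j/\alpha_j}(a).$$

This is (4) for $\mathbf F'$.

Moving point $n$ to fold $i$ changes the prescribed value by the vector $\mathbf U_n$ that adds $U_n$ in slot $i$ and subtracts it in slot $\pi(n)$. By Assumption 3,

$$\sum_n(c_i^TU_n)^2\le\kappa^2,\qquad \sum_n(c_{\pi(n)}^TU_n)^2\le\kappa^2\sum_{j\ge1}\alpha_j^2\le\kappa^2.$$

So $\|\mathbf U\|_{op}\le2\kappa$. By Lemma 2, the array of changes in $(z_1,\dots,z_K,b)$ has operator norm at most $C$. For $c\in B$, the functionals $c^Tz_1$ and $\sqrt K\,c^Tb$ belong to the dual unit ball, which gives both claims. ∎

Let $J_n$ be the indicator of $\pi(n)\ne1$, and write $z_1=z_1(\pi)$. Equation (3) for the first replica shows that

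$$D^1=\Delta\big(z_1,(J_nU_n+b_n^1)_n\big),\qquad (J_nD_n^2)_n=\Delta\big(z_1,(J_nb_n^2)_n\big). \tag{9}$$

**Lemma 6 (Replicas are weakly close).** $\|z_1-\hat z\|_{wk}\le C/\sqrt K$.

*Proof.* The replicas have the same distribution and average to $\hat z$, so $\mathbb Ez_1=\hat z$. For $c\in B$, the Efron–Stein inequality with $h_n=c^Tz_1(\pi^{n\to2})$ gives

$$\operatorname{Var}(c^Tz_1)\le\mathbb E\sum_nJ_n(c^TD_n^2)^2+\mathbb E\sum_n(1-J_n)(c^TD_n^2)^2.$$

The first sum is at most $C/K$, by (9) and Lemmas 2 and 5.

When $J_n=0$ we have $D_n^1=0$. Moreover, $D_n^2-D_n^1$ does not depend on $\pi(n)$. The second expectation therefore equals

$$\frac1K\,\mathbb E\sum_n\big(c^T(D_n^2-D_n^1)\big)^2,$$

which is at most $C/K$ by Lemma 5. ∎

**Proof of Theorem 1.** Put $U_n'=J_nU_n+b_n^1$. Then $\|U'\|_{op}\le C$. Since $\mathbb P(J_n=0)=1/K$, we also have $\|U'-U\|_{wk}\le C/\sqrt K$. By (9) and Lemmas 4 and 6,

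$$\|D^1-\Delta\|_{wk}\le C/\sqrt K. \tag{10}$$

Let $V_n'=\tilde H(z_1+D_n^1)^{-1}U_n$. Apply Lemma 3 with $A=\tilde H$ to $(\hat z,\Delta,U)$ and $(z_1,D^1,U)$. Together with (2), (10) and Lemma 6, this gives

$$\|V'-\Delta\|_{wk}\le C/\sqrt K.$$

Relabeling the folds permutes the replicas. So, for each fixed $n$, the replica $z_{\pi(n)}$ has the same distribution as $z_1(\pi^{n\to1})=z_1+D_n^1$. Hence $\hat\Delta_n$ has the same distribution as $V_n'$, and summing over $n$ proves (6).

In the same way, $z_{\pi(n)}-\hat z-\Delta_n$ has the distribution of $(z_1-\hat z)+(D_n^1-\Delta_n)$. Lemma 6 and (10) prove (7). ∎

**Proof of Corollary 1.** For a function $h$ on $\{0,1\}^N$, let $\partial_nh$ be its increment from $\xi_n=0$ to $\xi_n=1$. Write $\mathbb E_t$ for expectation under Bernoulli$(t)$ variables. Efron–Stein gives $\operatorname{Var}_ph\le p\,\mathbb E_p\sum_n(\partial_nh)^2$, and direct differentiation gives $\frac d{dt}\mathbb E_th=\sum_n\mathbb E_t\partial_nh$. If $h(0)=0$, it follows that

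$$\mathbb E_ph^2\le\delta^2\sup_{t\le p}\mathbb E_t\sum_n(\partial_nh)^2. \tag{11}$$

Let $s_n=1-2\xi_n$ and $\Delta'=\Delta(z(\xi),(s_nU_n)_n)$, so that $\partial_nz=s_n\Delta_n'$. Lemma 2 and (11) give $\|z(\xi)-\hat z\|_{wk}\le C\delta$ under $\mathbb E_t$, for every $t\le p$. This is the first claim.

Since $\|(s_nU_n-U_n)_n\|_{wk}\le2\kappa\sqrt t$, Lemma 4 gives $\|\Delta'-\Delta\|_{wk}\le C\delta$. Therefore the array

$$\partial_nz-\Delta_n=s_n(\Delta_n'-\Delta_n)-2\xi_n\Delta_n$$

has weak norm at most $C\delta$. Applying (11) to $h=c^T(z(\xi)-\hat z-\sum_n\xi_n\Delta_n)$ gives $\mathbb E_ph^2\le C\delta^4$. Finally, (11) applied to $\sum_n\xi_nc^T(\hat\Delta_n-\Delta_n)$, followed by (6), bounds the second moment of this sum by $C\delta^2/K$. ∎

### A.4 Use cases

Consider a family $\psi=(\psi_n)_{n\le M}$ of functions of finitely many real variables $(u_i)_i$. Set

$$[\psi]_k=\sum_{i_1,\dots,i_k}\sup_{n,u}|\partial_{i_1}\cdots\partial_{i_k}\psi_n(u)|.$$

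The *size* of a collection $s=(s_i)_i$ of such families is $\sum_i([s_i]_0+[s_i]_1+[s_i]_2)$.

**Lemma 7 (Row-wise nonlinearities).** *Let $X_i:\mathbb R^P\to\mathbb R^M$ be linear maps with $\|X_iz\|_2\le L\|z\|$. Let $\|\gamma\|_2\le1$, and let $s$ have size at most $S$. Define*

$$T(z)y=\sum_n\gamma_n\sum_is_{i,n}\Big(\big((X_{i'}z)_n\big)_{i'}\Big)(X_iy)_n.$$

*Then $|T(z)y|\le SL\|y\|$, and (4) and (5) hold for $T$ in place of $c^TA$, with constant $SL^3$. The same holds for any linear combination of such forms whose coefficients have absolute sum at most one.*

*Proof.* The first bound is Cauchy–Schwarz. Let $m_{ii'}=\sup|\partial_{i'}s_i|$ and $m_{ii'i''}=\sup|\partial_{i'}\partial_{i''}s_i|$. Cauchy–Schwarz in $n$ gives

$$|T'(z)[u]y|\le L\|y\|\sum_{i,i'}m_{ii'}\Big(\sum_n\gamma_n^2(X_{i'}u)_n^2\Big)^{1/2},$$

$$|T''(z)[u,v]y|\le L\|y\|\sum_{i,i',i''}m_{ii'i''}\Big(\sum_n\gamma_n^2(X_{i'}u)_n^2(X_{i''}v)_n^2\Big)^{1/2}.$$

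Each functional $u\mapsto(X_iu)_n/L$ lies in $B$. By Jensen's inequality, (4) and (5) hold for the measures that put masses $m_{ii'}\gamma_n^2/S$ and $m_{ii'i''}\gamma_n^2/S$ on the corresponding functionals and pairs. For a linear combination, mix the measures according to the absolute coefficients and apply Jensen's inequality again. ∎

**Proof of Proposition 1.** In this proof, constants depend only on $L$.

*Step 1: the secant rule.* Fix base inputs $\hat u_n$. Call $\psi$ *admissible* if its gradient has bounded size and

$$\psi_n(u)-\psi_n(\hat u_n)=\sum_is_{i,n}(u)(u_i-\hat u_{n,i})$$

for some $s$ of bounded size. Coordinates are admissible. By the product and chain rules, the following operations preserve admissibility.

- Averaging any number of families. The secants are averaged, and the bounds do not increase.
- Multiplying two bounded families $\psi$ and $\psi^*$. The secant is $\psi(u)s^*(u)+\psi^*(\hat u)s(u)$.
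- Composing with scalar functions $\sigma_n$ whose derivatives of orders one to three are bounded. The secant is $\sigma_n[\psi(u),\psi(\hat u)]\,s(u)$. Here $\sigma_n[v,\hat v]=\int_0^1\sigma_n'(\hat v+t(v-\hat v))\,dt$ is bounded and has two bounded derivatives in $v$.

These rules define the divided-difference secant. Backpropagation through them costs a constant multiple of ordinary backpropagation.

*Step 2: generalized linear models.* Use the norm $\max\{\|w\|_2,\|\theta\|_2,|\tau|\}$. The estimating equation is $\theta+X^T(\psi_n)_n=0$, where $\psi_n=\chi(w_n)\ell_n'(x_n^T\theta)$ is admissible. The target has the same row-wise form, with $\gamma_n=M^{-1/2}$. Lemma 7 shows that $H$ and $\tilde H$ are bounded and satisfy Assumption 2.

In the order $(w,\theta,\tau)$, both matrices are block triangular, and their first and last diagonal blocks are identities. Averaging and inversion act on the diagonal blocks separately. They keep the other blocks bounded as long as the diagonal blocks have bounded inverses. So Assumption 1 need only be checked for the middle block. That block is symmetric with eigenvalues in $[1/2,C]$, because $\chi\ge-1/(2L^3)$ and the slopes of $\ell_n'$ lie in $[0,L]$.

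*Step 3: smoothness for networks.* The output signal is bounded by $L$, so the top-layer weights stay bounded during training. This bounds the signals in the layer below, and hence its weights. Continuing downward gives $|\beta^l_{ij}|\le C_0$ for every weight vector. The argument also covers replicas, since each recentered increment is a signed sum of three ordinary increments.

Inside the forward and backward passes, replace each $\beta$ by $\zeta(\beta)$. Here $\zeta$ is smooth and bounded, has bounded derivatives, and is the identity on $[-C_0,C_0]$. This changes no fit, no replica and no secant evaluated by the method.

Treat each $W_j$ and each scalar $\sqrt N\beta^l_{ij}$ as a block. The norm of an iterate $\theta^t$ is the largest Euclidean norm of its blocks. Put $\|z\|=\max\{\|w\|_2,\max_t\|\theta^t\|,|\tau|\}$. The estimating equations are

$$\theta^t-\theta_{\rm init}+\sum_{s<t}\eta_s\Gamma(\theta^s,w)=0,\qquad t=0,1,\dots$$

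Each block of $\Gamma$ has the form $Y^T(\psi_n)_n$, where $Y$ is either $X$ or the unit vector $N^{-1/2}1$. The inputs of $\psi_n$ are $w_n$, the values $(XW_j)_n$ and the weights $\beta^l_{ij}$. As $n$ varies, each input is a linear image of $z$ with Euclidean norm at most $L\|z\|$.

Each $\psi$ is built by a bounded number of nested operations from Step 1, so it is admissible uniformly in the width. The same holds for the target, because $M\le N$. The dual norm is the sum of the block norms, and $\sum_s\eta_s\le L$. Lemma 7 therefore gives boundedness and Assumption 2.

*Step 4: non-degeneracy for networks.* As in Step 2, only the middle block matters. It belongs to the convex set $\mathcal V(C)$ of matrices $I+V$ satisfying

$$\|(Vv)^t\|\le C\sum_{s<t}\eta_s\|v^s\|\qquad\text{for all }t\text{ and }v.$$

These matrices are invertible and have norm at most $1+CL$. Suppose $(I+V)v=r$, and let $y_t=\sum_{s<t}\eta_s\|v^s\|$. Then $y_{t+1}\le(1+C\eta_t)y_t+\eta_t\|r^t\|$, so

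$$\|v^t-r^t\|\le Cy_t\le Ce^{CL}\sum_{s<t}\eta_s\|r^s\|.$$

Thus inversion maps $\mathcal V(C)$ into $\mathcal V(Ce^{CL})$. Using this fact twice gives Assumption 1.

The remaining claims of the proposition follow directly from the chosen norms. ∎

**Proof of Theorem 3.** We represent each deletion by a linear tilt of the objective and estimate the sizes of the tilts by iteration. Let $\ell_n$ be the $n$th logistic loss, and put $\hat u_n=x_n^T\hat\theta$, $\gamma_n=\ell_n'(\hat u_n)$ and $d_n=\ell_n''(\hat u_n)$. The logistic loss satisfies

$$|\ell_n'''|,\ |\ell_n''''|\ \le\ \ell_n''\ \le\ \min\{|\ell_n'|,1/4\},\qquad|\ell_n'|\le1. \tag{12}$$

*Step 1: a well-conditioned extension.* Choose a smooth $\zeta$ with bounded derivatives that is the identity on $[-\kappa,\kappa]$ and satisfies $|\zeta|\le\kappa+1$. Define modified losses by

$$\bar\ell_n'(\hat u_n)=\gamma_n,\qquad\bar\ell_n''(u)=\ell_n''\big(\hat u_n+\zeta(u-\hat u_n)\big).$$

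By (12), $\bar\ell_n''/d_n$ lies in $[e^{-\kappa-1},e^{\kappa+1}]$, and the next two derivatives of $\bar\ell_n$ are bounded by $Cd_n$.

Let $\bar{\mathcal L}$ be the modified objective. With the Euclidean norm and $\hat z=0$, set

$$F(z)=\hat H^{-1/2}\nabla\bar{\mathcal L}(\hat\theta+\hat H^{-1/2}z),\qquad\tilde x_n=\hat H^{-1/2}x_n.$$

The Jacobian of $F$ is symmetric with eigenvalues in $[e^{-\kappa-1},e^{\kappa+1}]$. This gives Assumption 1 with the integral secant.

We also have $\|\tilde x_n\|_2^2\le\kappa$ and $\sum_nd_n\tilde x_n\tilde x_n^T\preceq I$. By Cauchy–Schwarz,

$$|c^TF''[u,y]|^2\le C\|y\|_2^2\sum_nd_n(\tilde x_n^Tc)^2(\tilde x_n^Tu)^2.$$

The same bound holds for $F'''[u,v,y]$ with an extra factor $(\tilde x_n^Tv)^2$ in the sum. Assumption 2 follows by placing mass $d_n(\tilde x_n^Tc)^2$ at $\tilde x_n/\sqrt\kappa$, or at the corresponding pair.

*Step 2: deletion as a tilt.* For $|t|\le1$, let $\theta_n(t)$ solve $\nabla\mathcal L(\theta)=tx_n$. Strong convexity gives $\|\theta_n(t)-\hat\theta\|_2\le\|x_n\|_2/\lambda$. Every linear predictor therefore moves by at most $\kappa$, so the modification has no effect at $\theta_n(t)$. Thus $\hat H^{1/2}(\theta_n(t)-\hat\theta)$ is the exact effect of the perturbation $t\tilde x_n$.

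Let $\Psi_n(t)=\ell_n'(x_n^T\theta_n(t))$. By the Sherman–Morrison formula, $\Psi_n'=a/(1+a)$. Here $a=\ell_n''\,x_n^TH_{-n}^{-1}x_n\in[0,\kappa/4]$, and $H_{-n}$ is the Hessian at $\theta_n(t)$ without point $n$. So $\Psi_n$ is a contraction of $[-1,1]$ with constant $\rho=\kappa/(4+\kappa)$. Its fixed point $t_n^*$ satisfies $\theta_n(t_n^*)=\hat\theta_{-n}$.

*Step 3: the algorithm.* Start from $t^0=0$. At stage $i$, compute $K_i=\lceil2\rho^{-i}\rceil$ replicas with fresh labels and $U^i_n=t_n^i\tilde x_n$. Clip $\tilde x_n^Tz_{\pi(n)}$ to $[-\kappa,\kappa]$, call the result $h_n$, and set $t_n^{i+1}=\ell_n'(\hat u_n+h_n)$.

By (12), both $|\ell_n'|$ and $\ell_n''$ are at most $e^\kappa|\gamma_n|$ within distance $\kappa$ of $\hat u_n$. The second hypothesis of the theorem then gives $\|U^i\|_{op}\le e^\kappa\sqrt\kappa$. Applying (7) conditionally on the earlier stages gives

$$\mathbb E\big(t_n^{i+1}-\Psi_n(t_n^i)\big)^2\le C\gamma_n^2/K_i.$$

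So $\epsilon_i=\max_n\|t_n^i-t_n^*\|_{L^2}/|\gamma_n|$ satisfies $\epsilon_0\le e^\kappa$ and $\epsilon_{i+1}\le\rho\epsilon_i+C\rho^{i/2}$. Hence $\epsilon_i\le C\rho^{i/2}$.

Stop at the first $i$ with $\rho^i\le1/K$. At most $CK$ replicas have been used, and with $U_n^*=t_n^*\tilde x_n$ we have

$$\|U^i-U^*\|_{wk}^2\le\kappa\epsilon_i^2\le C/K.$$

Finally, run the secant jackknife for $U^i$ with $K$ fresh folds. By (6) and Lemma 4, its output is within $C/\sqrt K$ of $\Delta(0,U^*)$ in the weak norm. Multiplying the output by $\hat H^{-1/2}$ gives the theorem. ∎

### A.5 Lower bounds

**Proof of Theorem 2.** We first show that squared row norms are hard to estimate. Let $X$ be a $d\times d$ matrix with independent $\mathcal N(0,1/d)$ entries, where $d\ge2q$. Let $s_n=\|x_n\|_2^2$.

Condition on the algorithm's random choices and on the answers to its queries. By Gaussian conditioning, applied one query at a time, $X$ then has the law of $X_0+Q_1X'Q_2$. Here $X_0$ is known and $X'$ is an independent copy of $X$. The matrices $Q_1$ and $Q_2$ project onto the orthogonal complements of the left and right query vectors, and each has rank at least $d/2$.

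Conditionally, $x_n$ is Gaussian with covariance $\Sigma_n=(Q_1)_{nn}Q_2/d$, so the variance of $s_n$ is at least $2\operatorname{tr}\Sigma_n^2$. Since $\sum_n(Q_1)_{nn}^2\ge(\operatorname{tr}Q_1)^2/d\ge d/4$, every estimate satisfies

$$\mathbb E\|\hat s-s\|_2^2\ge2\cdot\frac d4\cdot\frac{d/2}{d^2}=\frac14.$$

Let $\mathcal E$ be the event that $\|X\|_{op}\le3$, $\max_n|s_n-1|\le1/2$ and $\|s-1\|_2\le2$. Its probability tends to one as $d\to\infty$, because $\|X\|_{op}\to2$, $\max_n|s_n-1|\to0$ and $\|s-1\|_2^2\to2$ in probability.

Project $\hat s$ onto the ball $\|\hat s-1\|_2\le2$, which does not increase its error on $\mathcal E$. Since $\mathbb E\|s-1\|_2^4=O(1)$, the complement of $\mathcal E$ then contributes $o(1)$ to the mean squared error. So for $d\ge N_0$, every algorithm has

$$\mathbb E\|\hat s-s\|_2^2\ge1/8\quad\text{for some fixed }X\in\mathcal E. \tag{13}$$

For (a), take $d=\max\{2q,N_0\}$ and pad $X$ with $N-d$ zero rows. Let $\phi(\theta)=d^{-1/2}\sum_{i\le d}\rho(\theta_i)$, where $\rho$ is smooth, compactly supported and equal to $t^2$ on $[-2,2]$. The Jacobian is block triangular with identity diagonal blocks, so Lemma 7 gives Assumptions 1–3 with an absolute constant. On $\mathcal E$ we have $I_n=d^{-1/2}s_n$ for $n\le d$, and $\|I\|_2\le2$. By (13), the error is at least $1/(8d)\ge c_0/q$.

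For (b), take $d=N$ and $\phi(\theta)=\rho(\|\theta\|_2^2)$, where $\rho$ is smooth, supported in $[1/4,3]$ and equal to $t-1$ on $[1/2,3/2]$. The first three derivatives of $\phi$ are bounded in operator norm by an absolute constant, and Assumptions 1 and 3 hold as before. On $\mathcal E$ we have $I_n=s_n-1$, so (13) gives the claim. ∎
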